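# A short proof of the Garti–Shelah bound on the depth of ultraproducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garti and Shelah proved that if λ = cf(λ) = λ^κ and each of κ Boolean algebras has Depth⁺ at most λ, then their ultraproduct has Depth⁺ at most λ⁺. We prove this by one recursion, one diagonal choice and the pigeonhole principle. The proof uses no elementary submodels, clubs, stationary sets, auxiliary filters or partition theorems. It works for arbitrary partial orders and proper filters, and λ need not be regular.

## 1. The theorem and its known proofs

We work in ZFC. Throughout, κ and λ are infinite cardinals, and "increasing" means strictly increasing. For a Boolean algebra B, let

- Depth(B) = sup{θ : B has an increasing sequence of length θ},
- Depth⁺(B) = sup{θ⁺ : B has an increasing sequence of length θ},

where θ ranges over cardinals. Thus Depth⁺(B) ≤ λ says exactly that B has no increasing sequence of length λ.

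**Theorem 1** (Garti–Shelah [3, Theorem 2.4]). *Let D be an ultrafilter on κ, and let λ = cf(λ) = λ^κ. If Bᵢ (i < κ) are Boolean algebras with Depth⁺(Bᵢ) ≤ λ, then*

$$\mathrm{Depth}^+\Big(\prod_{i<\kappa}B_i/D\Big)\le\lambda^+ .$$

### Previous work

The theorem addresses Monk's question of how depth behaves under ultraproducts [5]. Garti and Shelah first proved it in [2], under the stronger assumption that |α|^κ < λ for all α < λ. That paper follows the method of Shelah [7], who obtained the bound λ under this assumption when there is a compact cardinal in (κ, λ]. Shelah's construction from square [6, §5] shows that the bound λ⁺ in Theorem 1 is attained in L.

If 2^{<λ} = λ, Theorem 1 follows from the Erdős–Rado relation λ⁺ → (λ)²_κ (see [1]): colour each pair from a chain by a coordinate at which it increases. This does not prove the full theorem. For example, suppose that CH holds and 2^{ℵ₁} ≥ ℵ₃. Then κ = ℵ₀ and λ = ℵ₂ satisfy the hypotheses, but Sierpiński's colouring refutes even λ⁺ → (λ)²₂.

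The simplest earlier proof of the full theorem that I know is the one in [3]. (References to [3] are to its arXiv text.) Like the proof in [2], it has the following steps.

1. Build a continuous λ⁺-chain of elementary submodels.
2. Use a club and a stationary set to choose an ordinal δ\* and divide it into λ intervals.
3. Reflect into each interval the behaviour of δ\* over sets of size at most κ.
4. Use these reflections to generate a κ⁺-complete filter on each interval, and select a coordinate by means of its positive sets.
5. Make the coordinate constant by the pigeonhole principle.
6. Compare two selected terms through a third, found by intersecting a filter set with a positive set.

### What is new

The contribution of this note is a simpler proof. We keep two ideas from [2, 3], both also familiar from the Erdős–Rado argument: comparison with a fixed top element, and the pigeonhole step. The rest of the machinery is removed.

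The new step is to bound in advance the functions obtained by *splicing* earlier terms coordinate by coordinate. If every coordinate had an obstruction, the obstructions would splice into a single function that has already been bounded. Such coordinatewise choices of counterexamples are familiar from upper-bound arguments in Shelah's pcf theory, but no result of that theory is used. The spliced function need not belong to the given chain, and this is why no reflection is needed.

## 2. The proof

Let (Pᵢ, <), for i < κ, be partial orders, and let D be a proper filter on κ. For f, g ∈ ∏ᵢ Pᵢ, write

$$f<_D g\iff\{i<\kappa: f(i)<g(i)\}\in D .$$

This relation is transitive and irreflexive. If D is an ultrafilter, then f <_D g holds exactly when f/D < g/D in the ultraproduct. So Theorem 1 is a special case of the contrapositive of the following statement.

**Theorem 2.** *Let λ^κ = λ. If ∏ᵢ Pᵢ contains a <_D-chain A of order type λ⁺, then some Pᵢ contains an increasing sequence of length λ.*

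**Proof.** Call g ∈ ∏ᵢ Pᵢ *bounded* if g <_D a for some a ∈ A. Since λ⁺ is regular, any set of at most λ bounded functions has a common strict upper bound in A.

*Recursion.* As λ^κ = λ, we can therefore choose f_ξ ∈ A, by recursion on ξ ≤ λ, so that

$$g<_D f_\xi\quad\text{for every bounded } g\in X_\xi:=\prod_{i<\kappa}\{f_\eta(i):\eta<\xi\}. \tag{1}$$

For η < ξ, the function f_η is a bounded member of X_ξ, so f_η <_D f_ξ. Put t = f_λ.

*Diagonal choice.* Fix ξ with 0 < ξ < λ. Call a coordinate i *bad* if there is η < ξ with

$$f_\eta(i)<t(i)\quad\text{and}\quad f_\eta(i)\not<f_\xi(i).$$

Define g ∈ X_ξ by letting g(i) be such a value f_η(i) if i is bad, and g(i) = f₀(i) otherwise. Then g(i) < t(i) whenever f₀(i) < t(i), so g <_D t. Thus g is bounded, and (1) gives g <_D f_ξ. Since also f_ξ <_D t, there is a coordinate i = i_ξ with

$$g(i)<f_\xi(i)<t(i).$$

By the definition of g, this coordinate is not bad. So, for i = i_ξ,

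$$f_\xi(i)<t(i),\qquad\text{and}\qquad f_\eta(i)<t(i)\ \Rightarrow\ f_\eta(i)<f_\xi(i)\quad\text{for all }\eta<\xi. \tag{2}$$

*Pigeonhole.* By König's inequality, λ^κ = λ implies cf(λ) > κ. Hence i_ξ takes a constant value i on some set Y ⊆ λ∖{0} of size λ. Let η < ξ be in Y. The first half of (2), applied to η, gives f_η(i) < t(i). The second half, applied to ξ, then gives f_η(i) < f_ξ(i). So ⟨f_ξ(i) : ξ ∈ Y⟩ is an increasing sequence of length λ in Pᵢ. ∎

This completes the proof of Theorem 1.

## 3. A by-product

This section is not needed for Theorem 1. In the proof above, the spliced functions only have to be counted modulo D. We can therefore replace cardinal exponentiation by the size of a reduced power. Write |θ^κ/D| for the number of functions κ → θ up to equality modulo D.

**Theorem 3.** *Let D be a proper filter on κ, let θ be a cardinal with cf(θ) > κ, and put μ = |θ^κ/D|. If ∏ᵢ Pᵢ contains a <_D-chain A of order type μ⁺, then some Pᵢ contains an increasing sequence of length θ.*

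**Proof.** Perform the recursion (1) for ξ ≤ θ. To see that this is possible, consider the map

$$s\mapsto\langle f_{s(i)}(i):i<\kappa\rangle .$$

It sends the functions s: κ → ξ onto X_ξ and preserves equality modulo D. So X_ξ has at most μ members modulo D. The relation <_D respects equality modulo D, and μ⁺ is regular. Hence the bounded members of X_ξ have a common strict upper bound f_ξ ∈ A.

Put t = f_θ. The diagonal choice, unchanged, gives a coordinate i_ξ satisfying (2) for each ξ with 0 < ξ < θ. Since cf(θ) > κ, one coordinate i occurs for θ many ξ. By (2), the corresponding values f_ξ(i) are increasing. ∎

**Corollary 4.** *Let D be an ultrafilter on κ, let κ ≤ λ, and suppose that Depth(Bᵢ) ≤ λ for all i < κ. Then*

$$\mathrm{Depth}\Big(\prod_{i<\kappa}B_i/D\Big)\le\max\{\lambda^+,\ |\lambda^\kappa/D|\}.$$

**Proof.** Theorem 3 with θ = λ⁺ bounds the left side by |(λ⁺)^κ/D|. Every function κ → λ⁺ has its range in some α < λ⁺, so |(λ⁺)^κ/D| ≤ λ⁺ · |λ^κ/D|. ∎

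When λ^κ ≤ λ⁺, the bound in Corollary 4 is λ⁺. This recovers both the depth bound for λ^κ = λ in [2] and the depth bound under GCH in [3, Theorem 3.1].
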